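\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\pd}{\partial}

\begin{document}

\title[Products of Farey graphs, one move at a time]
{A short proof that products of Farey graphs are totally geodesic in the pants graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor and Zupan proved that if a multicurve $Q$ cuts a surface into pieces of
complexity at most one, then the pants decompositions containing $Q$ span a
totally geodesic subgraph of the pants graph. We give a short, self-contained
proof. It rests on an explicit $1$-Lipschitz function on the pants graph, so
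that only a single elementary move ever has to be examined.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Brock \cite{Brock}, the pants graph $\Pa(\Sigma)$ of a surface
$\Sigma$ is quasi-isometric to Teichm\"uller space with the Weil--Petersson
metric. The completion of this metric has one stratum for each multicurve $Q$,
obtained by pinching $Q$ \cite{Mas}, and the strata are totally geodesic
\cite{Wol}. The combinatorial counterpart of a stratum is the subgraph
$\Pa_Q(\Sigma)$ spanned by the pants decompositions that contain $Q$. Aramayona,
Parlier, and Shackleton predicted that these subgraphs behave in the same way.
Their conjecture concerns embeddings between pants graphs; in view of
Aramayona's work on such embeddings \cite{Ara}, it is usually put as follows.

\begin{conjecture}[\cite{APS1}]
For every multicurve $Q$, the subgraph $\Pa_Q(\Sigma)$ is totally geodesic: it
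contains each geodesic of $\Pa(\Sigma)$ whose endpoints it contains.
\end{conjecture}

Call $Q$ an \emph{$(n\times 1)$-multicurve} if it cuts $\Sigma$ into pairs of
pants and $n$ other pieces, each a one-holed torus or a four-holed sphere. Then
$\Pa_Q(\Sigma)$ is a product of $n$ Farey graphs, and we write $d_Q$ for its
intrinsic metric. The conjecture was proved for $n=1$ in \cite{APS1} and for
certain multicurves with $n=2$ in \cite{APS2}. Further cases appear in
\cite{ALPS}, and Est\'evez \cite{Est} treated all $n$ when the boundary curves of
the $n$ pieces are separating. The first assertion of the next theorem, which
covers every $(n\times1)$-multicurve, is due to Taylor and Zupan \cite{TZ}. Our
purpose is to give a simpler proof.

\begin{mtheorem}
For any $(n\times1)$-multicurve $Q$, the subgraph $\Pa_Q(\Sigma)$ of
$\Pa(\Sigma)$ is totally geodesic. More precisely, a path from
$\nu\in\Pa_Q(\Sigma)$ to $\nu'\in\Pa_Q(\Sigma)$ that leaves $\Pa_Q(\Sigma)$ has
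length at least $d_Q(\nu,\nu')+2$.
\end{mtheorem}

As observed in \cite{TZ}, it follows that all simplicially embedded products of
Farey graphs are totally geodesic, and that $\Pa(\Sigma)$ contains isometrically
embedded flats of the largest rank that its coarse geometry allows.

The difficulty is that one elementary move can displace a subsurface projection
by two; see the example in \cite{Est}. The earlier arguments compensate by
studying several moves together. In the general case, Taylor and Zupan reorder
the moves of a path, bound the progress of the projection by the Euler
characteristic of the support of an initial segment, and then deal with the
extremal configurations in a long case analysis.

We instead extend the function $d_Q(\nu_0,\cdot\,)$ from $\Pa_Q(\Sigma)$ to a
$1$-Lipschitz function on all of $\Pa(\Sigma)$. To evaluate it at $\nu$, we take
in each of the $n$ pieces the \emph{two} arcs of $\nu$ whose projections are
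nearest to $\nu_0$ and average their distances. We then sum over the pieces and
add the number of curves of $Q$ missing from $\nu$. The average is designed so
that a move which affects two pieces costs only one half in each. The only
exception is a move that creates a curve of $Q$, and the last term pays for it.

Several ingredients come from earlier work, and we reprove what we need of them.
The size of a region is twice the cornered Euler characteristic of \cite{TZ}, and
Lemmas \ref{arcs} and \ref{small} are variants of Lemmas 3.1--3.3 there. The core
of a wave is the ``associated seam'' of \cite{Est}. The idea of keeping a second
curve in reserve, so that one of the two survives the next move, goes back to
\cite{APS1} and is also used in \cite{ALPS}.

\section{Preliminaries}

Let $\Sigma$ be a compact, connected, orientable surface of genus $g$ whose
\emph{complexity} $3g+|\pd\Sigma|-3$ is positive. A \emph{curve} is an isotopy
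class of simple loops that are neither trivial nor peripheral. We fix a
hyperbolic metric with geodesic boundary and represent curves by geodesics. A
\emph{multicurve} is a set of disjoint curves, and a \emph{pants decomposition}
is a maximal multicurve. Cutting along a multicurve produces compact pieces; two
boundary circles of a piece may come from the same curve. A \emph{curve of} a
piece is a curve lying in its interior. Arcs are simple and essential, and
isotopies may slide their ends along the boundary. We write $i(\cdot,\cdot)$ for
geometric intersection number. For the standard facts used in this section, see
\cite[Chapters 1 and 2]{FM}.

The vertices of $\Pa(\Sigma)$ are the pants decompositions. Two of them,
$\nu=\mu\cup\{\gamma\}$ and $\nu'=\mu\cup\{\gamma'\}$, are joined by an edge of
length one if they differ by an \emph{elementary move}. To define this, let $S$
be the piece of complexity one obtained by cutting along $\mu$, called the
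\emph{support}. We require that $i(\gamma,\gamma')=1$ if $S$ is a one-holed torus
and that $i(\gamma,\gamma')=2$ if $S$ is a four-holed sphere. Note that a curve
which does not cross $\mu$ either belongs to $\mu$ or is a curve of $S$.

Now let $Z$ have complexity one. Any two distinct curves of $Z$ cross, and each
arc $a$ in $Z$ misses exactly one curve $\pi(a)$. In a four-holed sphere, an arc
is a \emph{seam} if it joins different boundary circles and a \emph{wave}
otherwise. A wave cuts off an annulus, which contains a unique seam; we call this
seam the \emph{core} of the wave. A seam, or an arc in a one-holed torus, is its
own core. An arc and its core have the same image under $\pi$.

We will use the \emph{plane model} of $Z$. The interior of $Z$ is the quotient of
$\R^2\setminus\Z^2$ by the integer translations if $Z$ is a torus, and by the
maps $z\mapsto\pm z+u$ with $u\in2\Z^2$ if $Z$ is a sphere. Curves are the images
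of lines of rational or infinite slope that miss $\Z^2$, and any given curve may
be taken to be vertical. A core $a$ is the image of a segment between consecutive
lattice points, with the same slope as $\pi(a)$. Let $\Delta(x,y)$ be the
absolute determinant of primitive direction vectors of curves $x$ and $y$. Then
$\Pa(Z)$ is the Farey graph, in which $x$ and $y$ are adjacent when
$\Delta(x,y)=1$, and its metric $d$ satisfies $d\le\Delta$. A core $a$ meets a
curve $x$ in $\Delta(\pi(a),x)$ points, and a wave meets $x$ twice as often as its
core does. Hence, for every arc $a$ and curve $x$,
\begin{equation}\label{det}
d(\pi(a),x)\le\Delta(\pi(a),x)\le i(a,x).
\end{equation}
If $Z$ is a sphere, a half twist about the vertical curve, supported in either of
the pairs of pants that it bounds, acts on slopes by $t\mapsto t\pm1$.

From now on $Q$ is an $(n\times1)$-multicurve, and $Y_1,\dots,Y_n$ are its pieces
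of complexity one. A vertex of $\Pa_Q(\Sigma)$ consists of $Q$ and one curve of
each $Y_j$, and $d_Q$ is the sum of the distances in the graphs $\Pa(Y_j)$.

\section{Subsurface projections}

Let $Y$ be one of the $Y_j$. For an arc $a$ of a multicurve in $Y$, the curve
$\pi(a)$ is its subsurface projection in the sense of Masur and Minsky \cite{MM}.
Two disjoint, nonisotopic seams are \emph{twins} if they join the same two
circles of $\pd Y$. There are no twins when $Y$ is a torus.

\begin{lemma}\label{arcs}
Let $a$ and $b$ be disjoint arcs in $Y$.
\begin{enumerate}
\item Their cores are disjoint or equal. If the cores are twins, then $a$ and $b$
are seams.
\item If their cores are not twins, then $d(\pi(a),\pi(b))\le1$.
\end{enumerate}
Moreover, in a set of pairwise disjoint cores, each has at most one twin.
\end{lemma}

\begin{proof}
For (1), we may assume that $a$ is a wave. Let $A$ be the annulus it cuts off,
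and $q$ the circle of $\pd Y$ contained in $A$. If one of the two arcs lies in the
annulus of the other, they have the same core. Otherwise the core of $b$ lies
outside $A$. It then misses the core of $a$, and is not its twin because it does
not end on $q$.

For (2), we may assume by (1) that $a$ and $b$ are distinct cores. By
\eqref{det}, it suffices to draw $\pi(a)$ so that it meets $b$ at most once. In a
sphere, take the boundary of a neighborhood of $a$ together with the two circles
it joins; at most one end of $b$ lies on these circles. In a torus, close up $a$
along an interval of $\pd Y$ containing at most one end of $b$.

Finally, three disjoint nonisotopic seams joining the same two circles would cut
$Y$ into three parts, each containing one of the two remaining circles.
\end{proof}

Fix a \emph{base curve} $x_0$ of $Y$. Put $h(x)=d(x_0,x)$ for a curve $x$ of $Y$,
and $h(a)=h(\pi(a))$ for an arc $a$.

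\begin{lemma}\label{pairs}
If $a_1\ne a_2$ and $b_1\ne b_2$ belong to a set of pairwise disjoint cores, then
\[ h(b_1)+h(b_2)\le h(a_1)+h(a_2)+2. \]
\end{lemma}

\begin{proof}
If $a_1$ and $b_1$ are twins, then neither $a_1,b_2$ nor $a_2,b_1$ are twins, and
the same holds if $a_2$ and $b_2$ are twins. So one of the two ways of matching
$a_1,a_2$ with $b_1,b_2$ avoids twins, and Lemma \ref{arcs}(2) applies.
\end{proof}

For a multicurve $\mu$, let $C(\mu)$ be the set of isotopy classes of cores of
the arcs of $\mu\cap Y$. These cores are pairwise disjoint. Say that $\mu$
\emph{fills} $Y$ if it crosses every curve of $Y$. In that case $|C(\mu)|\ge2$,
since arcs with a common core $a$ all miss $\pi(a)$. By maximality, a pants
decomposition $\nu$ either contains a curve of $Y$ or fills $Y$, so we may define
\[
F_Y(\nu)=
\begin{cases}
2h(x) & \text{if $\nu$ contains a curve $x$ of $Y$,}\\
\min\{h(a)+h(b): a,b\in C(\nu),\ a\ne b\} & \text{if $\nu$ fills $Y$.}
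\end{cases}
\]

For the rest of the paper, fix an elementary move from $\nu=\mu\cup\{\gamma\}$ to
$\nu'=\mu\cup\{\gamma'\}$, with support $S$. A \emph{region} is a piece obtained
by cutting $S$ along $Q$. Each region lies in a single piece of $\Sigma$ cut along
$Q$. It has corners where $\mu$ crosses $Q$, and its sides alternate between
\emph{$\mu$-sides} and \emph{$Q$-sides}. The arcs of $\gamma\cap Y$ and
$\gamma'\cap Y$ lie in regions.

The \emph{size} of a compact surface $R$ with $k$ corners is
\[ e(R)=\tfrac12k-2\chi(R). \]
Total size is unchanged by cutting along a loop. It is also unchanged by cutting
along an arc, which adds four corners and raises $\chi$ by one. Geodesics bound
no disk with fewer than four corners and no annulus without corners. Thus a piece
cut out by geodesics has positive size unless it is a rectangle, which has size
zero. In particular,
\begin{equation}\label{four}
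\text{the sizes of the regions are nonnegative integers with sum }
-2\chi(S)\le4.
\end{equation}
A region is \emph{large} if its size is at least two.

\begin{lemma}\label{small}
Suppose that $\mu$ contains no curve of $Y$, and let $R\subset Y$ be a region that
is not large. Then the core of every arc of $Y$ contained in $R$ belongs to
$C(\mu)$.
\end{lemma}

\begin{proof}
The region $R$ is a rectangle, a hexagon, or an annulus with two corners. In the
first two cases, the arc is parallel to a $\mu$-side. In the third, the boundary
circle without corners lies in $\pd Y$, because $\mu$ contains no curve of $Y$.
So $R$ is the annulus cut off by a wave of $\mu\cap Y$, and the arc has the same
core as this wave.
\end{proof}

\section{Proof of the main theorem}

The Main Theorem will follow in a few lines from the next result.

\begin{theorem}\label{lip}
For any choice of base curves in $Y_1,\dots,Y_n$, the function
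\[ f(\nu)=\frac12\sum_{j=1}^n F_{Y_j}(\nu)+|Q\setminus\nu| \]
changes by at most one along each edge of $\Pa(\Sigma)$.
\end{theorem}

For our fixed move, write $\delta_Y=F_Y(\nu')-F_Y(\nu)$. Each $Y$ satisfies one of
three conditions: $\mu$ contains a curve of $Y$, or $\mu$ fills $Y$, or some curve
of $Y$ is a curve of $S$. In the first case $\delta_Y=0$. The other two are the
subject of Lemmas \ref{fill} and \ref{common}.

\begin{lemma}\label{fill}
Suppose that $\mu$ fills $Y$. Then
\begin{enumerate}
\item $\delta_Y\le2$;
\item $\delta_Y=0$ if $Y$ contains no large region;
\item $\delta_Y\le1$ if $Y$ contains exactly one large region $R$, with $e(R)=2$,
and $\gamma'\notin Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $C(\mu)$ has at least two elements and lies in both $C(\nu)$ and
$C(\nu')$. Lemma \ref{pairs}, applied to $C(\nu)$, gives (1). In the situation of
(2), Lemma \ref{small} gives $C(\nu)=C(\mu)=C(\nu')$.

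For (3), we first show that \emph{at most one element of $C(\nu)$ is missing from
$C(\nu')$}. By Lemma \ref{small}, such an element is the core of an arc of
$\gamma\cap R$ that is not parallel to a $\mu$-side. Since $\mu$ fills $Y$, the
region $R$ is a disk or an annulus bounded on one side by a circle $q$ of $\pd Y$.
If $R$ is a disk, it is an octagon, and the arc joins opposite $Q$-sides. There
are two such arcs up to isotopy and they cross, so $\gamma$ contains at most one
of them.

If $R$ is an annulus, it has two $Q$-sides. Let $c_1$ and $c_2$ be the seams
joining them to $q$. The arcs in $R$ not parallel to a $\mu$-side are $c_1$,
$c_2$, and the two waves that leave a $Q$-side, encircle $q$, and return. These
waves have cores $c_1$ and $c_2$, and they cross each other. So if both cores
arise from $\gamma\cap R$, then $\gamma$ crosses $q$, and $q$ is a curve of $S$
that belongs to $Q$. As $\gamma'\ne q$, the curve $\gamma'$ also crosses $q$.
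Hence $c_1$ or $c_2$ lies in $C(\nu')$, as required.

If no element is missing, then $\delta_Y\le0$. Otherwise let $c$ be the missing
one. We claim that \emph{$C(\mu)$ has two elements that are not twins of $c$}.
This is clear unless $c$ has a twin $b\in C(\mu)$. In that case, by Lemma
\ref{arcs}(1), we may take $c$ to be an arc of $\gamma\cap R$ and $b$ an arc of
$\mu\cap Y$. Together they cut $Y$ into two annuli $D_1$ and $D_2$, each with four
corners and so of size two. The arc $c$ cuts $R$ into two parts, one in each
annulus. Neither part is a rectangle, since $c\notin C(\mu)$, so both have size
one. Therefore each of $D_1,D_2$ contains an arc of $\mu$ not parallel to $b$, for
otherwise the part of $R$ inside it would have size two. As in the previous
paragraph, the core of this arc ends on the circle of $\pd Y$ contained in that
annulus. The two cores so obtained prove the claim.

Now take a pair that realizes $F_Y(\nu)$. If it does not contain $c$, it lies in
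$C(\nu')$. If it is $\{a,c\}$, then $a\in C(\nu')$, and the claim provides
$c'\in C(\mu)\setminus\{a\}$ that is not a twin of $c$. By Lemma \ref{arcs}(2),
\[ F_Y(\nu')\le h(a)+h(c')\le h(a)+h(c)+1=F_Y(\nu)+1. \qedhere \]
\end{proof}

\begin{lemma}\label{common}
Suppose that a curve $x$ of $Y$ is also a curve of $S$, and let $R$ be the region
containing $x$. Then no other region is large, and $\delta_Y\le2$.
\end{lemma}

\begin{proof}
Cutting $S$ along $x$ gives one or two pairs of pants, each of size two. Each
contains a part of $R$ that is not a rectangle, and so has positive size. Thus
every other region has size at most one.

Note that $\mu$ contains no curve of $Y$, as it does not cross or contain $x$. If
$\gamma$ and $\gamma'$ are both curves of $Y$, then $S=Y$ and they are adjacent in
$\Pa(Y)$, so $|\delta_Y|\le2$. If only $\gamma$ is, then $F_Y(\nu)=2h(\gamma)$, and
the arcs of $\nu'\cap Y$ meet $\gamma$ at most twice in total. So
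$|\delta_Y|\le2$ by \eqref{det}. The same applies if only $\gamma'$ is a curve of
$Y$.

We may therefore assume that $\nu$ and $\nu'$ both fill $Y$. If the cores in
$C(\nu)\cup C(\nu')$ are pairwise disjoint, Lemma \ref{pairs} finishes the proof.
Suppose instead that there are arcs $a$ of $\gamma\cap Y$ and $a'$ of
$\gamma'\cap Y$ whose cores cross. Neither core is in $C(\mu)$, so $a$ and $a'$ lie
in $R$ by Lemma \ref{small}. By Lemma \ref{arcs}(1), they cannot be made disjoint
in $Y$. We will see that this forces them to differ by a half twist.

Use the plane model of $S$, with $x$ vertical. Since $S\ne Y$, the multicurve $Q$
crosses $S$, and it does so in arcs that miss $x$. Each of these is a vertical core
or a wave running around one. Draw them very close to the vertical lattice lines,
and draw $\gamma$ and $\gamma'$ straight; this creates no bigons with $Q$. Then $R$
is covered by a vertical strip $W$, with its lattice points removed, lying between
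two lattice lines that carry arcs of $Q$. Any interval of $\pd W$ free of lattice
points runs along a single arc of $Q$. The deck group has one orbit of vertical
lattice lines if $S$ is a torus, and two if $S$ is a sphere. Hence $W$ has width
one, unless $S$ is a sphere and one of the two pairs of pants bounded by $x$ in $S$
has interior disjoint from $Q$. In that case $W$ has width two, and we call this
pair of pants $P$.

Let $v=(m,k)$ and $v'=(m',k')$ be primitive direction vectors of $\gamma$ and
$\gamma'$, with $m,m'\ge1$. They form a basis of $\Z^2$, because the move is
elementary. As $a$ and $a'$ cannot be made disjoint, they have lifts to the
universal cover of $Y$ that cross and end on four different boundary lines. In $W$,
this crossing is the common vertex of two triangles, bounded by segments in the
directions $v$ and $v'$ and by the left and right edges of $W$. Each of these
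closed triangles contains a lattice point. Indeed, a triangle without one would
lift to the universal cover of $Y$, where its vertical side would place an end of
each lift on the same boundary line.

Subtracting a lattice point of the left triangle from one of the right triangle
gives a vector $sv+s'v'$ with $s,s'>0$. Since $v,v'$ is a basis, $s$ and $s'$ are
integers. So the width of $W$ is at least $m+m'$. We conclude that the width is
two, that $m=m'=1$, and hence that $k'=k\pm1$.

Now $\gamma$ meets $x$ exactly twice, and so does every arc that crosses $W$. Thus
$a$ is the only arc of $\gamma\cap R$, and likewise $a'$ is the only arc of
$\gamma'\cap R$. By Lemma \ref{small}, each of $C(\nu)$ and $C(\nu')$ is obtained
from $C(\mu)$ by adding one core, that of $a$ or of $a'$ respectively. It remains
to show that $d(\pi(a),\pi(a'))\le2$.

A half twist supported in $P$ carries $\gamma$ to $\gamma'$ in $S$ and fixes the
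arcs of $Q$, so it carries $a$ to $a'$. The pair of pants $P$ lies in $Y$, and its
two boundary circles other than $x$ lie in $\pd Y$. So $Y$ is a four-holed sphere,
and the same map is a half twist of $Y$ about $x$. In the plane model of $Y$ with
$x$ vertical, \eqref{det} shows that $\pi(a)$ has slope $t\in\frac12\Z$, and then
$\pi(a')$ has slope $t\pm1$. These slopes are adjacent if $t$ is an integer.
Otherwise both are adjacent to the integer between them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Since moves are reversible, it suffices to show that $f(\nu')\le f(\nu)+1$. Put
$\delta=\sum_j\delta_{Y_j}$. We claim that $\delta\le4$, and that $\delta\le2$ if
$\gamma'\notin Q$.

Suppose that some $Y_j$ shares a curve with $S$. No other $Y_l$ does, because
distinct curves of $S$ cross, and no other $Y_l$ contains a large region, by Lemma
\ref{common}. So $\delta=\delta_{Y_j}\le2$ by Lemmas \ref{fill}(2) and
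\ref{common}. Suppose next that no $Y_j$ shares a curve with $S$. By Lemma
\ref{fill}, only those $Y_j$ that are filled by $\mu$ and contain a large region
contribute to $\delta$, and each contributes at most two. By \eqref{four}, there
are at most two of them. If there are two, then each contains exactly one large
region, of size two, and so contributes at most one when $\gamma'\notin Q$. This
proves the claim.

The curves $\gamma$ and $\gamma'$ cross, so at most one of them belongs to $Q$. If
neither does, then $f(\nu')-f(\nu)=\delta/2\le1$. If $\gamma'\in Q$, then
$f(\nu')-f(\nu)=\delta/2-1\le1$. If $\gamma\in Q$, then in each $Y_j$ the
decompositions $\nu$ and $\nu'$ contain the same curves, and every arc of $\nu$ is
an arc of $\nu'$. Hence $\delta\le0$, and $f(\nu')-f(\nu)=\delta/2+1\le1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\nu_0,\dots,\nu_p$ be a path with both ends in $\Pa_Q(\Sigma)$, and take the
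curves of $\nu_0\setminus Q$ as base curves. Then $f(\nu_0)=0$ and
$f(\nu_p)=d_Q(\nu_0,\nu_p)$.

Suppose that the path leaves $\Pa_Q(\Sigma)$, and choose $t$ such that $\nu_t$
contains $Q$ but $\nu_{t-1}$ does not. The move between them creates a curve of
$Q$, so $\nu_{t-1}$ already contains the curve of $\nu_t$ in each $Y_j$. Therefore
$f(\nu_t)=f(\nu_{t-1})-1$. By Theorem \ref{lip}, each of the other $p-1$ moves
raises $f$ by at most one, and so
\[ d_Q(\nu_0,\nu_p)\le p-2. \]
In particular, the path is not a geodesic.
\end{proof}

\end{document}
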